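\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\rf}[1]{$^{#1}$}
\newcommand{\bq}{{\bf q}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bz}{{\bf z}}
\newcommand{\cO}{{\cal O}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\finis}{\hfill$\Box$}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Symmetric Periodic Solutions of the Manev Problem Persist for Every Anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the planar anisotropic Manev problem without assuming that the anisotropy is weak. We prove that every symmetric periodic orbit of the Manev problem can be continued, without collisions, to all values of the anisotropy parameter, with either its period or its energy held fixed. For the circular orbits the continuation is unique and analytic. Every negative energy level of the anisotropic problem contains periodic orbits of all the rotation types found on that level in the isotropic problem, and of infinitely many further types.
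\end{abstract}

\hspace{25pt} PACS: 05.45.-a, 45.50.Jf, 45.50.Pk

\section*{\large\bf I. Introduction}

The subject of this paper is the Anisotropic Manev Problem (AMP), proposed by Diacu as a meeting point of classical, quantum and relativistic mechanics.\rf{1} It combines the anisotropy of Gutzwiller's Kepler problem with Manev's inverse square correction to the Newtonian potential. The angular momentum is not conserved, and the collision orbits form a set of positive measure. Collisions are studied in Ref.~1 and nonintegrability in Ref.~2.

Most of what is known about the periodic orbits is perturbative. Santoprete\rf{3} showed that each symmetric periodic orbit of the Manev problem survives, with the same period, if the anisotropy is small enough. How small depends on the orbit. Llibre and Makhlouf\rf{4} and Llibre and Yuan\rf{5} found periodic orbits near the Kepler problem by averaging. Boscaggin, Dambrosio and Feltrin\rf{6} obtained any given finite number of periodic orbits of prescribed energy for sufficiently small perturbations of the Manev potential.

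For arbitrary anisotropy, Diacu and Santoprete\rf{7} found symmetric periodic solutions by minimizing the action among loops with a given winding number. This prescribes neither the energy nor the number of radial oscillations. There are also recent global results for related systems. Boscaggin, Feltrin and Papini\rf{8} find one periodic orbit of prescribed energy in relativistic Kepler problems whose singularity is isotropic to leading order. Hu, Ou and Qiao\rf{9} find infinitely many on the compact reduced energy surfaces of the spatial anisotropic Kepler problem, where collisions cannot occur.

In this work we remove the smallness assumption from both theorems of Ref.~3, and we prove the corresponding statements at fixed energy. The Hamiltonian of the AMP is
\begin{equation}
H=\frac12\bp^2-V(\bq),\qquad V=\frac1\rho+\frac b{\rho^2},\qquad \rho=\sqrt{x^2+\mu y^2},
\label{H}
\end{equation}
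where $\bq=(x,y)$ and $\bp=\dot\bq$. The constant $b>0$ is fixed throughout, and $\mu\ge1$, with $\mu=1$ giving the Manev problem. The equations of motion are
\begin{equation}
\ddot x=-fx,\qquad \ddot y=-\mu fy,\qquad f=\frac1{\rho^3}+\frac{2b}{\rho^4}.
\label{eq}
\end{equation}
By a solution we always mean one without collisions.

For $\mu=1$ the periodic orbits of energy $h<0$ are a circle and rosettes. A rosette with $k$ turns and $n$ pericenters, $k$ and $n$ coprime, exists exactly when
\begin{equation}
\frac nk<\frac1{\sqrt{1+4b|h|}}.
\label{range}
\end{equation}
We show that the circle continues to a unique convex oval for every $\mu$ (Theorem 1). Every symmetric rosette continues, for every $\mu$, to an orbit that makes $k$ turns and crosses the oval $2n$ times (Theorem 2). For $\mu>1$ such orbits exist in a range strictly larger than (\ref{range}) (Theorem 3).

The general scheme is classical. We use Leray--Schauder continuation\rf{10} with a conserved number of zeros, as Llibre and Ortega\rf{11} did for the Sitnikov problem. Classifying closed orbits by their intersections with a simple one goes back to Poincar\'e. Angenent\rf{12} developed this idea for geodesics on closed surfaces, including the role played by the rotation number of the simple orbit. The difficulty is that a branch of rosettes might end on a multiple cover of the oval. The main new ingredient is a sharp inequality that excludes this: at a given energy, the rotation number of the oval is smallest in the isotropic case.

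In Section II we reduce the problem to one for symmetric arcs and show that these stay away from collision. Section III treats the orbits of the first kind, which come from the circles, and Section IV those of the second kind, which come from the rosettes.

\section*{\large\bf II. Symmetries and Symmetric Arcs}

In the notation of Ref.~3, equations (\ref{eq}) are invariant under the time reversal $S_0$ and under
$$
\begin{array}{l}
S_1:(x,y,t)\longrightarrow(x,-y,-t),\\
S_2:(x,y,t)\longrightarrow(-x,y,-t),\\
S_3:(x,y,t)\longrightarrow(-x,-y,t).
\end{array}
$$
An orbit is $S_1$-symmetric (resp.\ $S_2$-symmetric) when it crosses the $x$ axis (resp.\ the $y$ axis) orthogonally. By (\ref{eq}), the zeros of $x$ and $y$ are simple along any solution that is not contained in an axis.

Let $(r,\theta)$ be polar coordinates, so that $r\le\rho\le\sqrt\mu\,r$. For a solution of energy $h$ we set
$$
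\kappa=-2h,\qquad v=\bq\cdot\bp=r\dot r,\qquad K=x\dot y-y\dot x=r^2\dot\theta .
$$
Conservation of energy and the homogeneity of $\rho$ give
\begin{equation}
\bp^2=2V-\kappa,\qquad \dot v=\frac1\rho-\kappa .
\label{virial}
\end{equation}
We denote the right-hand side of (\ref{range}) by
$$
\nu_0(\kappa)=(1+2b\kappa)^{-1/2}.
$$

Choose the positive $x$ or the positive $y$ half-axis. Consider the solution of energy $-\kappa/2$ that leaves it orthogonally and counterclockwise, with nonzero velocity, at distance $a$ from the origin. For an integer $j\ge1$, let $\cO_j$ be the set of $(\mu,\kappa,a)$ for which $xy$ has a $j$th positive zero $T$ and
$$
\theta(T)-\theta(0)=j\pi/2 .
$$
Thus the solution runs through $j$ consecutive quadrants, although $\theta$ need not be monotone. Since the zeros of $xy$ are simple, $\cO_j$ is open in $[1,\infty)\times(0,\infty)^2$, and $T$ and
$$
\Phi(\mu,\kappa,a)=v(T)
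$$
are real analytic on it.

If $\Phi=0$ we call the solution on $[0,T]$ a {\it $j$-arc}, and we identify it with the point $(\mu,\kappa,a)$. A $j$-arc is orthogonal to an axis at both ends. By reflection it extends to a periodic solution, of period $2T$ if $j$ is even and $4T$ if $j$ is odd. For odd $j$ this solution is symmetric under $S_1$, $S_2$ and $S_3$. By (\ref{virial}), every $j$-arc satisfies
\begin{equation}
\int_0^T\frac{dt}\rho=\kappa T .
\label{mean}
\end{equation}

We first record the familiar isotropic case.

\begin{lemma}
For $\mu=1$ and given $\kappa>0$, the $j$-arcs are the arc of the circle $r=1/\kappa$ and, for each integer $l\ge1$ with $2l/j<\nu_0(\kappa)$, two more arcs. One of these two starts inside the circle and the other outside. Both cross the circle exactly $l$ times, and both have $T=l\pi\kappa^{-3/2}$ and $\partial\Phi/\partial a\ne0$.
\end{lemma}

PROOF: Put $e=1-\kappa a$ and $\Lambda=(1-e^2)/\kappa$, and measure $\theta$ from the initial half-axis. Then $K^2=2b+\Lambda$ is constant, and $u=1/r$ satisfies $K^2u_{\theta\theta}+\Lambda u=1$. If $\Lambda\le0$, then $u$ is strictly convex and $v$ cannot vanish a second time. If $\Lambda>0$, then
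$$
u=\frac{1+e\cos\nu\theta}{\Lambda},\qquad \nu^2=\frac{\Lambda}{2b+\Lambda},\qquad
\Phi=\frac{Ke\nu\sin(\nu j\pi/2)}{1+e\cos(\nu j\pi/2)} .
$$
So $\Phi=0$ exactly when $e=0$ or $\nu=2l/j$. As $|e|$ runs through $(0,1)$, $\nu$ decreases from $\nu_0(\kappa)$ to $0$ with nonzero derivative. This gives the list of arcs and shows that $\partial\Phi/\partial a\ne0$.

The function $u-\kappa=e(e+\cos\nu\theta)/\Lambda$ has $l$ zeros for $0\le\nu\theta\le l\pi$. Finally, $\ddot r=\Lambda/r^3-1/r^2$ is the radial Kepler equation with energy $-\kappa/2$, so the time between consecutive apsides is $\pi\kappa^{-3/2}$. \finis

The next lemma rests on a rescaling at the collision, in the spirit of Refs.~1, 8.

\begin{lemma}
Fix $j$. Consider a sequence of $j$-arcs along which $\mu$ is bounded and either $\kappa$ or $T$ stays in a compact subset of $(0,\infty)$. Then a subsequence converges in $\cO_j$ to a $j$-arc.
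\end{lemma}

PROOF: Let $\sigma(\kappa)$ be the positive root of $2\sigma+2b\sigma^2=\kappa$. By (\ref{virial}) we have $1/\rho\ge\sigma$, hence $f\ge\sigma^3$. Since $x$ does not vanish inside a quadrant, Sturm's comparison theorem gives $T\le j\pi\sigma(\kappa)^{-3/2}$. Under either hypothesis, therefore, both $\kappa$ and $T$ are bounded above.

Extend each arc periodically, and let $\epsilon=r(t_0)$ be the minimum of $r$. Suppose that $\epsilon\to0$ along a subsequence. The functions $\epsilon^{-1}\bq(t_0+\epsilon^2t)$ are motions in the potential $-\epsilon/\rho-b/\rho^2$ with energy $-\epsilon^2\kappa/2$, and they start at $r=1$ with $v=0$. Their initial data subconverge to those of a zero energy motion in the potential $-b/\rho^2$. For this motion $\dot v=\bp^2-2b/\rho^2=0$. It therefore runs forever along the unit circle, with speed at least $\sqrt{2b/\mu}$.

Take a time interval in which the limit makes $j+1$ turns. By continuous dependence, far along the subsequence the extended arc crosses the axes more than $4j$ times during an interval in which $r\le2\epsilon$. It crosses them only $4j$ times in a period $4T$, so $r\le2\epsilon$ on the whole orbit. Then (\ref{mean}) gives $\kappa\ge1/(2\sqrt\mu\,\epsilon)\to\infty$, a contradiction.

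Hence $r\ge c>0$ on all the arcs. Each arc has length at least $c\pi/2$, so by (\ref{virial}) and (\ref{mean})
$$
(c\pi/2)^2\le T\int_0^T\bp^2\,dt\le(2+2b/c)\,\kappa T^2 .
$$
Thus $\kappa$ and $T$ are also bounded away from zero, and $c\le a\le1/\sigma(\kappa)$.

Pass to a subsequence along which $\mu,\kappa,a,T$ converge. The limit solution exists on $[0,T]$, stays in $r\ge c$, has $v=0$ at both ends, and turns through the angle $j\pi/2$. It is therefore not contained in an axis. So its initial velocity is not zero, the zeros of $xy$ are simple, and their number is preserved in the limit. The limit is a $j$-arc. \finis

\section*{\large\bf III. The Symmetric Orbits of the First Kind}

In this section we take $j=1$ and start from the positive $x$ half-axis.

\begin{theorem}
For every $\mu\ge1$ and $\kappa>0$ there is exactly one $1$-arc of energy $-\kappa/2$, and it depends analytically on $(\mu,\kappa)$. It generates a strictly convex periodic orbit $\Gamma(\mu,\kappa)$, symmetric under $S_1$, $S_2$ and $S_3$, which is a circle for $\mu=1$. For fixed $\mu$, the period $\tau$ of $\Gamma$, as a function of $\kappa$, is a decreasing diffeomorphism of $(0,\infty)$ onto itself, and
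\begin{equation}
\kappa^3(1+2b\kappa)\le\frac{1+\mu}{2\mu}\left(\frac{2\pi}\tau\right)^2 .
\label{period}
\end{equation}
In particular, each circular orbit of the Manev problem continues analytically to all $\mu>1$, with fixed energy or with fixed period.
\end{theorem}

We call $\Gamma(\mu,\kappa)$ the {\it oval}. The proof occupies the rest of the section.

\subsection*{\normalsize\bf A. The second variation}

On a $1$-arc we have $x,y>0$ for $0<t<T$, and
$$
\dot x(0)=y(0)=x(T)=\dot y(T)=0 .
$$
By (\ref{eq}), $\dot x<0$ on $(0,T]$ and $\dot y>0$ on $[0,T)$. Hence $K>0$ and $\dot x\ddot y-\dot y\ddot x=f(x\dot y-\mu y\dot x)>0$ on $[0,T]$. The closed orbit is therefore a strictly convex polar graph.

Let $\zeta=(\xi,\eta)$ be smooth on $[0,T]$, with $\xi(T)=\eta(0)=0$. The functions $\xi^2\dot x/x$ and $\eta^2\dot y/y$ vanish at both ends. Integrating their derivatives we obtain Picone's identities
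\begin{equation}
\begin{split}
\int_0^T(\dot\xi^2-f\xi^2)\,dt&=\int_0^T\Big(\dot\xi-\frac{\dot x}x\,\xi\Big)^2dt,\\
\int_0^T(\dot\eta^2-\mu f\eta^2)\,dt&=\int_0^T\Big(\dot\eta-\frac{\dot y}y\,\eta\Big)^2dt .
\end{split}
\label{picone}
\end{equation}
The Hessian of $V$ is
$$
D^2V[\zeta,\zeta]=-f(\xi^2+\mu\eta^2)+\Big(\frac3{\rho^5}+\frac{8b}{\rho^6}\Big)(x\xi+\mu y\eta)^2 .
$$
It follows that
\begin{equation}
B(\zeta)=\int_0^T\big(|\dot\zeta|^2+D^2V[\zeta,\zeta]\big)\,dt>0\qquad\mbox{if }\zeta\not\equiv0 .
\label{positive}
\end{equation}
Indeed, $B$ is a sum of three nonnegative terms. If they all vanish, then $\xi=c_1x$, $\eta=c_2y$ and $c_1x^2+\mu c_2y^2\equiv0$, which forces $c_1=c_2=0$. Inequality (\ref{positive}) expresses the convexity of the action in the variables $(x^2,y^2)$, a device known from density functional theory.\rf{13}

\subsection*{\normalsize\bf B. Nondegeneracy}

\begin{lemma}
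At a $1$-arc, let $\delta$ denote the derivative in a direction $(\delta\kappa,\delta a)\ne(0,0)$, with $\mu$ fixed. If $\delta\Phi=0$, then $\delta\kappa\,\delta T<0$.
\end{lemma}

PROOF: Let $T_0$ be the duration of the given arc. For nearby $(\kappa,a)$ put $\lambda=\sqrt{T/T_0}$ and $\bz(t)=\lambda^{-1}\bq(\lambda^2t)$, for $0\le t\le T_0$. By homogeneity and (\ref{virial}),
\begin{equation}
\ddot\bz=\nabla\Big(\frac\lambda\rho+\frac b{\rho^2}\Big)(\bz),\qquad
\int_0^{T_0}\frac{dt}{\rho(\bz)}=\lambda\kappa T_0+\frac\Phi\lambda .
\label{scaled}
\end{equation}
The variation $\zeta=\delta\bz=(\xi,\eta)$ satisfies $\dot\xi(0)=\eta(0)=\xi(T_0)=0$. Since $\bz(T_0)\cdot\dot\bz(T_0)=\Phi$ and $\delta\Phi=0$, it also satisfies $\dot\eta(T_0)=0$. Differentiating (\ref{scaled}) gives
\begin{equation}
\ddot\zeta=D^2V\zeta+\delta\lambda\,\nabla\frac1\rho,\qquad
\int_0^{T_0}\zeta\cdot\nabla\frac1\rho\;dt=T_0(\kappa\,\delta\lambda+\delta\kappa).
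\label{varied}
\end{equation}
If $\zeta\equiv0$, these equations give $\delta\lambda=\delta\kappa=0$, and then $\delta a=\xi(0)=0$, contrary to the assumption. So $\zeta\not\equiv0$. Multiplying the first equation of (\ref{varied}) by $\zeta$ and integrating by parts, we find
$$
0<B(\zeta)=-T_0\,\delta\lambda\,(\kappa\,\delta\lambda+\delta\kappa).
$$
Hence $\delta\lambda\,\delta\kappa<0$, and $\delta T=2T_0\,\delta\lambda$. \finis

\subsection*{\normalsize\bf C. Uniqueness and the period}

Lemma 3 with $\delta\kappa=0$ shows that $\partial\Phi/\partial a\neq0$ at every $1$-arc. By the implicit function theorem and Lemma 2, the number of $1$-arcs is a finite and locally constant function of $(\mu,\kappa)$. For $\mu=1$ it equals one, by Lemma 1 and $\nu_0<1$. So it equals one everywhere, and the arc is analytic in $(\mu,\kappa)$.

Along this family Lemma 3 gives $dT/d\kappa<0$. For fixed $\mu$ the range of $T$ is thus open in $(0,\infty)$, and it is closed by Lemma 2. Hence $\kappa\mapsto\tau=4T$ is a diffeomorphism of $(0,\infty)$.

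Finally, let $\omega=2\pi/\tau$, and take $\xi=\cos\omega t$ and $\eta=\sin\omega t$ in (\ref{picone}). With brackets denoting averages over $[0,T]$, we get
$$
\langle f\cos^2\omega t\rangle\le\frac{\omega^2}2,\qquad
\langle f\sin^2\omega t\rangle\le\frac{\omega^2}{2\mu}.
$$
On the other hand, $f$ is a convex function of $1/\rho$, and $\langle1/\rho\rangle=\kappa$ by (\ref{mean}). Jensen's inequality gives $\langle f\rangle\ge\kappa^3+2b\kappa^4$, and (\ref{period}) follows. Theorem 1 is proved. \finis

\section*{\large\bf IV. The Symmetric Orbits of the Second Kind}

We say that a periodic orbit has {\it type $(k,n)$} if, in its minimal period, it runs $k$ times through the four quadrants in cyclic order and crosses the oval of its own energy exactly $2n$ times. The formulas in the proof of Lemma 1 show that, for $\mu=1$, the types of the noncircular periodic orbits are the coprime pairs of positive integers satisfying (\ref{range}).

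\begin{theorem}
Let $\gamma$ be a noncircular $S_i$-symmetric periodic orbit of the Manev problem, $i=1$ or $2$, with type $(k,n)$, energy $h$ and minimal period $\tau$. Then for every $\mu>1$ the Anisotropic Manev Problem has
\begin{enumerate}
\item an $S_i$-symmetric periodic orbit of type $(k,n)$ and energy $h$;
\item an $S_i$-symmetric periodic orbit of type $(k,n)$ and minimal period $\tau$.
\end{enumerate}
In each case there is a set of such orbits, connected in the space of parameters and initial conditions, that contains $\gamma$ and on which $\mu$ takes every value in $[1,\infty)$. If $n$ is even, these orbits are symmetric under both $S_1$ and $S_2$.
\end{theorem}

Two orbits are called geometrically distinct if they trace different curves in the plane.

\begin{theorem}
For every $\mu>1$ and $h<0$ there is a number
$$
\nu_*>\frac1{\sqrt{1+4b|h|}}
$$
with the following property. If $k,n$ are coprime positive integers with $n/k<\nu_*$, then the energy level $h$ contains at least four geometrically distinct symmetric periodic orbits of type $(k,n)$ when $n$ is odd, and at least two when $n$ is even.
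\end{theorem}

\subsection*{\normalsize\bf A. An inequality on the oval}

Along $\Gamma(\mu,\kappa)$ we use the McGehee time $s$ of Refs.~1, 7, given by $ds=dt/r^2$. A prime denotes $d/ds$. Put $U=r/\rho$, which depends only on $\theta$, and $R=\log r$. Then (\ref{virial}) becomes
\begin{equation}
\begin{gathered}
R'=v,\qquad \theta'=K,\qquad v'=rU-\kappa r^2,\\
K^2+v^2=F(R,\theta),\qquad F=2bU^2+2rU-\kappa r^2 .
\end{gathered}
\label{mcgehee}
\end{equation}
All integrals in $s$ are taken over the half oval $0\le\theta\le\pi$, which is a period of $r$, $v$, $K$ and $U$. Define
$$
m=\sqrt{v^2+\kappa r^2},\qquad \nu_1(\mu,\kappa)=\frac1\pi\int m\,ds .
$$
By Theorem 1 the function $\nu_1$ is continuous.

\begin{proposition}
We have $\nu_1(\mu,\kappa)\ge\nu_0(\kappa)$, and the inequality is strict if $\mu>1$.
\end{proposition}

PROOF: Define $\chi\in(-\pi/2,\pi/2)$ by $\cos\chi=\sqrt\kappa\,r/m$ and $\sin\chi=v/m$. Differentiating $\tan\chi=v/(\sqrt\kappa\,r)$ and using (\ref{mcgehee}), we get
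\begin{equation}
\frac{\chi'}{\cos\chi}=\frac{v'-v^2}m=\frac{rU}m-m .
\label{chi}
\end{equation}
The left-hand side is the derivative of a periodic function, so
\begin{equation}
\int\frac{rU}m\,ds=\int m\,ds=\pi\nu_1 .
\label{balance}
\end{equation}

Now consider the curve on the unit sphere with longitude $\theta$ and latitude $\chi$. By (\ref{mcgehee}) we have $K^2=2bU^2+2rU-m^2$. Together with (\ref{chi}), this shows that the squared speed of the curve is
$$
\chi'^2+K^2\cos^2\chi=\Big(2bU^2+\frac{r^2U^2}{m^2}\Big)\cos^2\chi
=\Big(\frac{rU}m\Big)^2(2b\kappa+\cos^2\chi).
$$
Since $v=0$ at $\theta=0$ and at $\theta=\pi$, the curve joins two antipodal points of the equator. Its length is therefore at least $\pi$, and (\ref{balance}) gives
$$
\pi\le\int\frac{rU}m\sqrt{2b\kappa+\cos^2\chi}\;ds\le\pi\nu_1\sqrt{1+2b\kappa}.
$$
Equality requires $v\equiv0$. In that case $r$ is constant, and so is $U=\kappa r$, which means that $\mu=1$. \finis

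\subsection*{\normalsize\bf B. Arcs close to the oval}

A solution that is tangent to the oval of its own energy has, up to sign, the same velocity at the point of contact. It therefore runs along the oval. Hence a $j$-arc that does not run along the oval meets it only transversally. Its endpoints are not on the oval, because both curves are orthogonal to the axis there.

We call such an arc a {\it $(j,l)$-arc} if it crosses the oval $l$ times. By transversality, the number $l$ and the side of the oval on which the arc starts are locally constant on the set of $j$-arcs that do not run along an oval. This set is open in the set of all $j$-arcs.

\begin{proposition}
Let $0<2l<j$. If a sequence of $(j,l)$-arcs converges in $\cO_j$ to an arc that runs along $\Gamma(\mu,\kappa)$, then $2l/j\ge\nu_1(\mu,\kappa)$.
\end{proposition}

PROOF: Put $\nu=2l/j$, so that $0<\nu<1$.

{\it Step 1: the Jacobi equation.} Since $K>0$ on the oval, the arcs of the sequence are eventually graphs $R(\theta)$. They are defined on a fixed interval $I$ of length $j\pi/2$, whose ends are multiples of $\pi/2$. By the Maupertuis principle, each arc and the oval with the same parameters solve the Euler--Lagrange equation of
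$$
L(\theta,R,R_\theta)=\sqrt{F(R,\theta)\,(1+R_\theta^2)} .
$$
The linearization of this equation along the limit oval is
\begin{equation}
(Pw_\theta)_\theta+Qw=0,
\label{jacobi}
\end{equation}
where
$$
P=\frac{\partial^2L}{\partial R_\theta^2}>0,\qquad
C=\frac{\partial^2L}{\partial R\,\partial R_\theta},\qquad
Q=\frac{dC}{d\theta}-\frac{\partial^2L}{\partial R^2}.
$$
These three functions are $\pi$-periodic, and $P$ and $Q$ are even.

The difference between the function $R$ of an arc and that of its oval has $l$ zeros in $I$, and its derivative vanishes at both ends. By the mean value theorem it solves a linear equation whose coefficients converge uniformly to those of (\ref{jacobi}), when both equations are solved for the second derivative. Divided by their initial values, these differences converge in $C^1(I)$ to a nontrivial solution $w$ of (\ref{jacobi}) with $w_\theta=0$ at both ends. The zeros of $w$ are simple and interior, so there are exactly $l$ of them.

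The extension of $w$ to the real line is even about both ends of $I$. It therefore has period $j\pi$, with $2l$ zeros in each period. By Sturm's separation theorem, every nontrivial real solution of (\ref{jacobi}) has on average $\nu$ zeros per interval of length $\pi$. This average is the rotation number of the oval.

{\it Step 2: a nonnegative form.} We claim that
\begin{equation}
J(W)=\int_0^\pi\big(P|W_\theta|^2-Q|W|^2\big)\,d\theta\ge0
\label{bloch}
\end{equation}
for every smooth complex function with $W(\theta+\pi)=\ee^{\ii\pi\nu}W(\theta)$. This is a standard property of the first stability band of Hill's equation,\rf{14} and we include the argument.

If the monodromy of (\ref{jacobi}) over $[0,\pi]$ had a real eigenvalue, some real solution would have a $\pi$-periodic set of zeros, and $\nu$ would be an integer. Since the determinant is one, the eigenvalues are nonreal and of modulus one. So there is a solution $A\ee^{\ii\psi}$ with $A$ positive and $\pi$-periodic. After scaling and conjugating it if necessary, we have
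$$
PA^2\psi_\theta=1,\qquad (PA_\theta)_\theta+QA=PA\psi_\theta^2 .
$$
Counting the zeros of $A\cos\psi$ shows that $\psi(\theta+\pi)=\psi(\theta)+\pi\nu$. Write $W=A\,g(\psi)$. An integration by parts gives
$$
J(W)=\int_{\psi(0)}^{\psi(0)+\pi\nu}\big(|g_\psi|^2-|g|^2\big)\,d\psi .
$$
Since $\ee^{-\ii\psi}g$ has period $\pi\nu$, the function $g$ is a Fourier series with frequencies $1+2N/\nu$, $N\in{\mathbb Z}$. These all have modulus at least one, because $\nu<1$. Parseval's identity now gives (\ref{bloch}).

{\it Step 3: a test function.} Replace the function $R$ of the oval by $R+\epsilon w$, where $w$ is now any smooth real function. By the inequality between the geometric and arithmetic means,
\begin{align*}
L\,d\theta&=\sqrt{F(R+\epsilon w,\theta)}\,\sqrt{K^2+(v+\epsilon w')^2}\;ds\\
&\le\tfrac12\big[F(R+\epsilon w,\theta)+K^2+(v+\epsilon w')^2\big]\,ds .
\end{align*}
By (\ref{mcgehee}) equality holds at $\epsilon=0$. The second derivatives with respect to $\epsilon$ at $\epsilon=0$ thus satisfy the same inequality. Since $\frac12F_{RR}=rU-2\kappa r^2=v'-\kappa r^2$, this reads
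$$
\big[Pw_\theta^2-Qw^2+(Cw^2)_\theta\big]\,d\theta\le\big[w'^2+(v'-\kappa r^2)w^2\big]\,ds .
$$
We apply this to the real and imaginary parts of $W$, add, and integrate. As $C|W|^2$ is $\pi$-periodic,
\begin{equation}
J(W)\le\int\big[\,|W'|^2+(v'-\kappa r^2)|W|^2\big]\,ds .
\label{upper}
\end{equation}

Choose $W=r\ee^{\ii\phi}$ with $\phi'=(\nu/\nu_1)\,m$. The phase $\phi$ increases by $\pi\nu$ along the half oval, so $W$ is admissible in (\ref{bloch}). We have $|W'|^2=r^2(v^2+\phi'^2)$ and $\int r^2v'\,ds=-2\int r^2v^2\,ds$. Hence (\ref{bloch}) and (\ref{upper}) give
$$
0\le\int r^2(\phi'^2-v^2-\kappa r^2)\,ds=\Big(\frac{\nu^2}{\nu_1^2}-1\Big)\int r^2m^2\,ds ,
$$
and so $\nu\ge\nu_1$. \finis

\subsection*{\normalsize\bf C. The continuation}

We use the following finite-dimensional case of the Leray--Schauder continuation theorem.\rf{10}

\begin{lemma}
Let $\Omega$ be relatively open in $[\alpha,\beta]\times{\mathbb R}^d$, and let $G:\Omega\to{\mathbb R}^d$ be continuous. Let $Y$ be a compact and relatively open subset of $G^{-1}(0)$. Suppose that $Y$ has exactly one point over $\alpha$, and that $G(\alpha,\cdot)$ is $C^1$ near this point, with invertible derivative. Then the connected component of $Y$ that contains this point projects onto $[\alpha,\beta]$.
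\end{lemma}

The usual hypotheses are met because $Y$ has a neighborhood, with compact closure in $\Omega$, whose closure contains no other zeros of $G$. The Brouwer degree of $G(\alpha,\cdot)$ on it is $\pm1$.

Given coprime $k$ and $n$, we set
\begin{equation}
(j,l)=(2k,n)\quad\mbox{if $n$ is odd},\qquad (j,l)=(k,n/2)\quad\mbox{if $n$ is even},
\label{jl}
\end{equation}
so that $2l/j=n/k$. In the second case $j$ is odd. A $(j,l)$-arc extends to a symmetric solution of period $2T$ in the first case and $4T$ in the second. In this period the solution makes $k$ turns and crosses the oval $2n$ times.

A closed curve transverse to the oval crosses it an even number of times. So if this period were $N$ times the minimal one, $N$ would divide both $k$ and $n$. The period is therefore minimal, and the orbit has type $(k,n)$.

\medskip
PROOF OF THEOREM 2: Using $S_0$ and $S_3$, we may assume that $\gamma$ runs counterclockwise and starts orthogonally from the positive half of its axis of symmetry. Put $\kappa_0=-2h$ and $\nu=n/k$, so that $\nu<\nu_0(\kappa_0)<1$. With $(j,l)$ as in (\ref{jl}), the orbit $\gamma$ is generated by a $(j,l)$-arc of duration $T_0=l\pi\kappa_0^{-3/2}$.

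Let $X$ be the set of all $(j,l)$-arcs that start on the same half-axis and on the same side of their oval as $\gamma$. By Sec.~IV~B, $X$ is open in $\Phi^{-1}(0)$, and a $j$-arc in the closure of $X$ either belongs to $X$ or runs along an oval. Fix $M>1$.

(i) Let $Y$ be the part of $X$ where $1\le\mu\le M$ and $\kappa=\kappa_0$. By Lemma 2, every sequence in $Y$ has a subsequence converging to a $j$-arc. If the limit ran along an oval, Propositions 1 and 2 would give $\nu\ge\nu_0(\kappa_0)$, which is false. So $Y$ is compact.

By Lemma 1, the only point of $Y$ with $\mu=1$ is $\gamma$, and $\partial\Phi/\partial a\ne0$ there. We apply Lemma 4 to $G=\Phi$, with parameter $\mu$ and unknown $a$. It gives a connected subset of $Y$ that contains $\gamma$ and projects onto $[1,M]$.

(ii) Let $Y$ be the part of $X$ where $1\le\mu\le M$ and $T=T_0$. Lemma 2 again provides convergent subsequences. Suppose that a limit runs along $\Gamma(\mu,\kappa)$. This oval has period $4T_0/j=2\pi\nu\kappa_0^{-3/2}$, so (\ref{period}) gives
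$$
\kappa^3\,\nu^2(1+2b\kappa)\le\kappa_0^3 .
$$
Propositions 1 and 2 give $\nu^2(1+2b\kappa)\ge1$. Therefore $\kappa\le\kappa_0$, and $\nu\ge\nu_0(\kappa)\ge\nu_0(\kappa_0)$, which is false. So $Y$ is compact.

Take $G=(\Phi,T-T_0)$, with unknowns $(\kappa,a)$. By Lemma 1, the only point of $Y$ with $\mu=1$ is $\gamma$. There $\partial\Phi/\partial a\ne0$, and along the curve $\Phi=0$ the function $T=l\pi\kappa^{-3/2}$ has nonzero derivative. The derivative of $G$ is thus invertible, and Lemma 4 applies as before.

In both cases the connected sets obtained for different $M$ all contain $\gamma$. Their union is the required set. When $n$ is even, $j$ is odd, and the orbits have both symmetries. \finis

\medskip
PROOF OF THEOREM 3: Put $\kappa=-2h$. By Proposition 1, $\nu_1(\mu,\kappa)>\nu_0(\kappa)$. By continuity there is $\kappa_*\in(0,\kappa)$ such that $\nu_1(\mu,\cdot)>\nu_0(\kappa_*)$ on $[\kappa_*,\kappa]$. Set $\nu_*=\nu_0(\kappa_*)$, so that $\nu_0(\kappa)<\nu_*<1$.

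In the parameter plane, consider the polygonal path from $(1,\kappa_*)$ through $(\mu,\kappa_*)$ to $(\mu,\kappa)$. Along it $\nu_1\ge\nu_*$, on the first segment by Proposition 1 and on the second by the choice of $\kappa_*$.

Let $n/k<\nu_*$, define $(j,l)$ by (\ref{jl}), and choose a starting half-axis and a side of the oval. By Lemma 2 and Proposition 2, the corresponding $(j,l)$-arcs over the path form a compact set. By Lemma 1 there is exactly one of them over $(1,\kappa_*)$, and it has $\partial\Phi/\partial a\ne0$. Lemma 4 yields such an arc at $(\mu,\kappa)$ for each of the four choices.

It remains to count the curves. Periodic solutions with the same energy and the same image agree up to a shift and a reversal of time. Also, two orthogonal crossings of one axis at times $t_1<t_2$ make $2(t_2-t_1)$ a period. So an $S_1$-symmetric periodic orbit crosses the $x$ axis orthogonally exactly twice in its minimal period, half a period apart.

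If $n$ is even, then $k$ is odd, and these two crossings lie on opposite half-axes. The arcs that leave the positive $x$ half-axis inside and outside the oval therefore generate different curves.

Let $n$ be odd. We claim that an orbit $\bq$ of type $(k,n)$ and its image $-\bq$ trace different curves. Otherwise, since they turn in the same direction, $-\bq$ would be $\bq$ shifted by half its minimal period. Each half period would then contain $n$ crossings of the oval. But opposite points lie on the same side of the oval, so $n$ would be even.

We thus have two $S_1$-symmetric and two $S_2$-symmetric curves. None of the first pair equals one of the second, because a curve symmetric in both axes is symmetric about the origin. This gives four curves. \finis

\medskip
Near $\mu=1$ the implicit function theorem makes the set in Theorem 2(ii) an analytic curve through $\gamma$. Theorems 1 and 2 therefore contain both theorems of Ref.~3. By Theorem 3 and the positive density of coprime pairs, every negative energy level contains at least $cN^2$ geometrically distinct periodic orbits with at most $N$ turns, for large $N$, with $c>0$ independent of $\mu$. The range (\ref{range}) is the largest that is valid for all $\mu\ge1$, since it is exact for $\mu=1$.

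The results also apply to the relativistic anisotropic Kepler problem, with Hamiltonian $\sqrt{1+\bp^2}-1/\rho$. On the level $E\in(0,1)$ one has $\bp^2=E(2V-\kappa)$, where $b=1/(2E)$ and $\kappa=(1-E^2)/E$. By the Maupertuis principle (see Ref.~8 for its relativistic form), the orbits trace the same curves as those of the AMP, and here $\nu_0=E$. Hence every coprime type with $n/k<E$ occurs for every $\mu\ge1$.

We make no claim about the uniqueness or stability of the orbits of the second kind, whose branches may fold as $\mu$ varies. The hypothesis $b>0$ is essential in Lemmas 1 and 2, so the argument does not cover the classical Anisotropic Kepler Problem.

\section*{\large\bf References}

\rf{1} S. Craig, F. Diacu, E. A. Lacomba, E. Perez, ``On the anisotropic Manev problem'', J. Math. Phys. {\bf 40}, 1359--1375 (1999)

\rf{2} F. Diacu, M. Santoprete, ``Nonintegrability and chaos in the anisotropic Manev problem'', Physica D {\bf 156}, 39--52 (2001)

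\rf{3} M. Santoprete, ``Symmetric periodic solutions of the anisotropic Manev problem'', arXiv:nlin/0201018 (2002)

\rf{4} J. Llibre, A. Makhlouf, ``Periodic orbits of the spatial anisotropic Manev problem'', J. Math. Phys. {\bf 53}, 122903 (2012)

\rf{5} J. Llibre, P. Yuan, ``Periodic orbits of the planar anisotropic Manev problem and of the perturbed hydrogen atom problem'', Qual. Theory Dyn. Syst. {\bf 18}, 969--986 (2019)

\rf{6} A. Boscaggin, W. Dambrosio, G. Feltrin, ``Prescribed energy periodic solutions of Kepler problems with relativistic corrections'', arXiv:2303.00336 (2023)

\rf{7} F. Diacu, M. Santoprete, ``On the global dynamics of the anisotropic Manev problem'', Physica D {\bf 194}, 75--94 (2004)

\rf{8} A. Boscaggin, G. Feltrin, D. Papini, ``Periodic orbits with prescribed negative energy for relativistic Keplerian problems'', arXiv:2607.00478 (2026)

\rf{9} X. Hu, Y. Ou, Z. Qiao, ``Relative periodic orbits in the spatial anisotropic Kepler problem'', arXiv:2607.03244 (2026)

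\rf{10} J. Leray, J. Schauder, ``Topologie et \'equations fonctionnelles'', Ann. Sci. \'Ecole Norm. Sup. {\bf 51}, 45--78 (1934)

\rf{11} J. Llibre, R. Ortega, ``On the families of periodic orbits of the Sitnikov problem'', SIAM J. Appl. Dyn. Syst. {\bf 7}, 561--576 (2008)

\rf{12} S. B. Angenent, ``Curve shortening and the topology of closed geodesics on surfaces'', Ann. of Math. {\bf 162}, 1187--1241 (2005)

\rf{13} R. Benguria, H. Brezis, E. H. Lieb, ``The Thomas--Fermi--von Weizs\"acker theory of atoms and molecules'', Commun. Math. Phys. {\bf 79}, 167--180 (1981)

\rf{14} M. S. P. Eastham, {\it The Spectral Theory of Periodic Differential Equations} (Scottish Academic Press, Edinburgh, 1973)

\end{document}
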